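\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ptimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\itimes}{\mathbin{\check{\otimes}}}
\newcommand{\htimes}{\otimes_h}
\newcommand{\CB}{\mathrm{CB}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\FdOS}{\mathbf{FdOS}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\SSS}{\mathbf{S}}
\newcommand{\Alg}{\mathbf{vNAlg}}
\newcommand{\Coalg}{\mathbf{vNCoalg}}

\begin{document}
\title{Quantum Coherence Spaces via Separating States:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Quantum Coherence Spaces via Separating States}
\institute{}
\maketitle

\begin{abstract}
Li and Zamdzhiev constructed a model of MALL (Multiplicative Additive Linear
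Logic) that contains the quantum operations of the Schr\"odinger and Heisenberg
pictures as full subcategories, exchanged by linear negation. We give a short
proof of their theorem, for the same model and with the same strict
preservation of tensors and (co)products. The polar sets needed for the two
embeddings are all determined by one fact: the states of a von Neumann algebra
span its dual. The statements about von Neumann coalgebras then follow by
transposition. The proof needs no decomposition into matrix blocks, no shuffle
maps and no general theory of gluing.
\keywords{Linear Logic, Operator Spaces, Quantum Channels}
\end{abstract}

\section{Introduction}

Coherence spaces \cite{girard} and their probabilistic variant \cite{pcoh}
interpret a formula of Linear Logic by a set that equals its own double
orthogonal. Girard proposed a quantum variant \cite{tract}, but Selinger
\cite{selinger} showed that it does not match the completely positive maps of
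quantum theory. Building on \cite{os-lics}, Li and Zamdzhiev \cite{LZ} resolved
this in finite dimensions by placing the orthogonality on operator spaces.

Their main theorem concerns a category $\QQ$ and has three parts:
(1) $\QQ$ is a model of MALL;
(2) the von Neumann algebras with completely positive unital (CPU) maps, and the
von Neumann coalgebras with completely positive trace-preserving (CPTP) maps,
embed fully and faithfully in $\QQ$, strictly preserving the negative and the
positive connectives, respectively;
(3) linear negation restricts to the Heisenberg-Schr\"odinger duality between
these subcategories.
We prove all three, as Theorems \ref{thm:duality}, \ref{thm:mall}, \ref{thm:H}
and \ref{thm:S}.

The central step is to compute certain polar sets. In \cite{LZ} this is done
first for matrix algebras, using trace-norm estimates, the equality case of the
Cauchy-Schwarz inequality and strict convexity. The result is extended to direct
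sums by distributivity, and then to all algebras by their classification. That
argument tests an element against a single functional, the normalised trace.
We test it against \emph{all} states. They span the dual, so the condition
``every state takes the value $1$'' is a linear system with at most one
solution. Spanning sets are stable under tensor products, so the same
observation handles the multiplicative connectives.

A second saving comes from the order of the argument. We identify the dual of a
von Neumann coalgebra as a C*-algebra, including its matrix norms, before doing
anything else with it. Its tensor products and positivity can then be read off
from those of C*-algebras. This replaces the shuffle theorem, the duoidal
coherence diagrams and the coordinate treatment of positivity in \cite{LZ}.

In \S\ref{sec:background} we list the textbook facts that we use; no result of
\cite{LZ} is assumed. In \S\ref{sec:alg} we characterise von Neumann algebras
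among operator spaces. We recall the coalgebras in \S\ref{sec:coalg} and prove
the duality in \S\ref{sec:duality}. The model and its two embeddings are treated
in \S\ref{sec:qcs}. Proofs not given in the main text appear in full in
Appendices \ref{app:alg} and \ref{app:mall}.

\section{Background on Operator Spaces and C*-algebras}
\label{sec:background}

All vector spaces are complex and finite-dimensional. We write $(\cdot)^*$ for
dual spaces and transposed maps, $(\cdot)^\dagger$ for the involution of an
algebra, and $\Ball(X)$ for the closed unit ball.

\subsection{Operator Spaces and their Tensor Products}

An \emph{operator space} is a vector space $X$ with norms on the matrix spaces
$M_n(X)$ such that
\begin{equation}
\label{eq:ruan}
\|x\oplus y\|=\max(\|x\|,\|y\|),\qquad
\|\alpha x\beta\|\le\|\alpha\|\,\|x\|\,\|\beta\|
\end{equation}
for all scalar matrices $\alpha,\beta$. A linear map $f$ acts entrywise as $f_n$
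on $n\times n$ matrices, and $\|f\|_{cb}=\sup_n\|f_n\|$. It is a
\emph{complete contraction} (c.c.) if $\|f\|_{cb}\le1$, and a \emph{complete
quotient map} if each $f_n$ maps the open unit ball onto the open unit ball.
Operator spaces and c.c.\ maps form the category $\FdOS$. The linear maps
$X\to Y$ form an operator space $\CB(X,Y)$, with
$M_n(\CB(X,Y))=\CB(X,M_n(Y))$, and $X^*=\CB(X,\C)$.
In the following standard facts, equalities denote the canonical completely
isometric identifications.

\begin{itemize}
\item[(O1)] We have $X^{**}=X$ and $\|f^*\|_{cb}=\|f\|_{cb}$. For maps from or to
$\C$, the cb-norm is the ordinary norm \cite[\S2.2, \S3.2]{ER}.

\item[(O2)] The projective tensor $\ptimes$ makes $\FdOS$ symmetric monoidal,
with unit $\C$ and the usual linear structure maps. Currying gives
$\CB(X\ptimes Y,Z)=\CB(X,\CB(Y,Z))$. The injective tensor $\itimes$ is its dual:
$(X\ptimes Y)^*=X^*\itimes Y^*$ \cite[\S7.1, \S8.1]{ER}.

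\item[(O3)] The direct sum $X\oplus_\infty Y$, with the maximum norm at each
matrix level, is the product in $\FdOS$. Its dual
$X\oplus_1Y=(X^*\oplus_\infty Y^*)^*$ is the coproduct.

\item[(O4)] The Haagerup tensor $X\htimes Y$ has the matrix norms
$\|v\|=\inf\{\|x\|\|y\|: v=x\odot y\}$, where $x,y$ are rectangular matrices over
$X,Y$ and $(x\odot y)_{rs}=\sum_k x_{rk}\otimes y_{ks}$. It is self-dual:
$(X\htimes Y)^*=X^*\htimes Y^*$ \cite[\S9.2, Cor.~9.4.8]{ER}.
\end{itemize}

\subsection{C*-algebras and their States}

A \emph{von Neumann algebra} (vN-algebra) is here a finite-dimensional
C*-algebra $A$, possibly zero. Each $M_n(A)$ is a C*-algebra with
$x^\dagger=[x_{sr}^\dagger]_{r,s}$. Their norms give the \emph{canonical}
operator space structure, which we always use. An element is \emph{positive} if
it has the form $a^\dagger a$. A \emph{state} is a positive functional $\omega$
with $\omega(1)=1$, and $\St(A)$ is the set of states.

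\begin{itemize}
\item[(C1)] With the factorwise operations, $A\itimes B$ and $A\oplus_\infty B$
are vN-algebras carrying their canonical structures, and $M_n\itimes A=M_n(A)$.
For the tensor, see \cite[Prop.~8.1.6]{ER}.

\item[(C2)] A functional with $\omega(1)=1$ is a state iff $\|\omega\|\le1$. An
element on which all states vanish is zero, and one on which all states are
nonnegative is positive \cite[Thms.~4.3.2, 4.3.4]{KR}.
\end{itemize}

A map $\varphi$ between vN-algebras is \emph{completely positive} if every
$\varphi_n=M_n\itimes\varphi$ preserves positive elements. The next lemma is well
known \cite[Cor.~5.1.2]{ER}; its proof is recalled in Appendix \ref{app:alg}.

\begin{lemma}
\label{lem:cpu}
A unital linear map between vN-algebras is completely positive iff it is c.c.
\end{lemma}

\section{Recognising von Neumann Algebras}
\label{sec:alg}

In \cite{LZ}, vN-algebras are also described as involutive monoids for the
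Haagerup tensor. Written with elements, that description consists of the
conditions below.

\begin{proposition}
\label{prop:recognise}
Let $A$ be an operator space that is also a unital $*$-algebra. Then $A$ is a
vN-algebra, with the given matrix norms as its canonical ones, iff:
\begin{itemize}
\item[\rm(A1)] the multiplication $A\htimes A\to A$ is c.c., and $\|1\|\le1$;
\item[\rm(A2)] $\|x^\dagger\|\le\|x\|$ for all $n$ and all $x\in M_n(A)$;
\item[\rm(A3)] $\|a^\dagger a\|=1$ for all $a\in A$ with $\|a\|=1$.
\end{itemize}
\end{proposition}

The corresponding proof in \cite{LZ} identifies the norm on $A$ itself. To apply
Lemma \ref{lem:cpu} to the dual of a coalgebra we need the norms on all
$M_n(A)$, so our proof identifies these too.

\paragraph{Quantum Operations.}
The Heisenberg picture is the category $\HH$ of vN-algebras and CPU maps. By
Lemma \ref{lem:cpu}, its morphisms are exactly the unital c.c.\ maps. The unital
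$*$-homomorphisms form a subcategory $\Alg$.

\section{von Neumann Coalgebras}
\label{sec:coalg}

The definitions in this section are those of \cite{LZ}, with the diagrams
evaluated on elements. We write $\delta(c)=\sum c_{(1)}\otimes c_{(2)}$, and
$\gamma$ swaps two tensor factors.

\begin{definition}
\label{def:coalg}
A \emph{vN-coalgebra} is an operator space $C$ with linear maps
$\delta\colon C\to C\otimes C$ and $\varepsilon\colon C\to\C$, and an antilinear
map $j\colon C\to C$, such that:
\begin{itemize}
\item[\rm(K0)] $\delta$ is coassociative with counit $\varepsilon$,
$j^2=\mathrm{id}$, and $\delta j=(j\otimes j)\gamma\delta$;
\item[\rm(K1)] $\delta\colon C\to C\htimes C$ and $\varepsilon$ are c.c.;
\item[\rm(K2)] $\|c^\dagger\|\le\|c\|$ for all $n$ and all $c\in M_n(C)$, where
$c^\dagger=[j(c_{sr})]_{r,s}$;
\item[\rm(K3)] if $e\colon C\to\C$ is a complete quotient map, then so is
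\[ N(e)\colon c\longmapsto\sum e(c_{(2)})\,\overline{e(j(c_{(1)}))}. \]
\end{itemize}
\end{definition}

Condition (K2) says that $j$ is c.c.\ from the opposite operator space of $C$ to
the conjugate one. The category $\Coalg$ has as morphisms the c.c.\ maps that
commute with $\delta$, $\varepsilon$ and $j$.

We need three constructions, which Corollary \ref{cor:constructions} shows to be
vN-coalgebras.
\begin{itemize}
\item $T_n$ is the space of $n\times n$ matrices, identified with $M_n^*$ by the
pairing $\tr(ta)$. Here $\varepsilon=\tr$, $j$ is the conjugate transpose, and
$\delta(e_{rs})=\sum_k e_{ks}\otimes e_{rk}$ on matrix units. In particular
$T_1=\C$ and $T_0=0$.
\item $C\ptimes D$ has counit $\varepsilon_C\otimes\varepsilon_D$, involution
$j_C\otimes j_D$, and
$\delta(c\otimes d)=\sum(c_{(1)}\otimes d_{(1)})\otimes(c_{(2)}\otimes d_{(2)})$.
\item $C\oplus_1D$ has the operations that restrict to the given ones on each
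summand. Its counit is thus the copairing $[\varepsilon_C,\varepsilon_D]$.
\end{itemize}

\paragraph{Quantum Operations.}
A functional on $C$ is \emph{positive} if it equals $N(e)$ for some $e\in C^*$.
A linear map $\varphi\colon C\to D$ is \emph{positive} if precomposition with it
preserves positive functionals, \emph{completely positive} if every
$T_n\ptimes\varphi$ is positive, and \emph{trace-preserving} if
$\varepsilon_D\varphi=\varepsilon_C$. The Schr\"odinger picture is the category
$\SSS$ of vN-coalgebras and CPTP maps. The set $P_C$ of \emph{density operators}
consists of those $p\in C$ for which $\varepsilon(p)=1$ and the map
$\lambda\mapsto\lambda p\colon\C\to C$ is positive.

\section{Heisenberg-Schr\"odinger Duality by Transposition}
\label{sec:duality}

For any $\delta,\varepsilon,j$ of the types in Definition \ref{def:coalg},
define operations on $C^*$ by
\begin{equation}
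\label{eq:transpose}
ab=(a\otimes b)\circ\delta,\qquad 1=\varepsilon,\qquad
a^\dagger(c)=\overline{a(j(c))}.
\end{equation}
In finite dimensions, every choice of a bilinear product, an element and an
antilinear map on $C^*$ arises in this way from exactly one triple. Observe that
\begin{equation}
\label{eq:N}
N(e)=e^\dagger e .
\end{equation}
Under \eqref{eq:transpose}, axiom (K0) says that $C^*$ is a unital $*$-algebra,
and (K1)--(K3) become (A1)--(A3). This gives the following results, which are
proved in Appendix~\ref{app:alg}.

\begin{proposition}
\label{prop:dual}
$(C,\delta,\varepsilon,j)$ is a vN-coalgebra iff the operator space $C^*$, with
the operations \eqref{eq:transpose}, is a vN-algebra.
\end{proposition}

\begin{corollary}
\label{cor:constructions}
Let $C,D$ be vN-coalgebras. Then $T_n$, $C\ptimes D$ and $C\oplus_1D$ are
vN-coalgebras, with dual vN-algebras $M_n$, $C^*\itimes D^*$ and
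$C^*\oplus_\infty D^*$.
\end{corollary}

\begin{theorem}
\label{thm:duality}
The categories $\HH$ and $\Alg$ inherit the tensor $\itimes$ and finite products
from $\FdOS$, while $\SSS$ and $\Coalg$ inherit $\ptimes$ and finite coproducts.
Transposition gives strong symmetric monoidal equivalences
$\SSS\simeq\HH^{\mathrm{op}}$ and $\Coalg\simeq\Alg^{\mathrm{op}}$. Moreover,
$P_C=\St(C^*)$ as subsets of $C=C^{**}$.
\end{theorem}

\section{Quantum Coherence Spaces}
\label{sec:qcs}

The \emph{polar} of a set $R\subseteq\Ball(X)$ is
\[ R^\circ=\{f\in\Ball(X^*) : f(r)=1\text{ for all }r\in R\}. \]
Polars of subsets of $\Ball(X^*)$ are taken in $X^{**}=X$. The operation reverses
inclusions and satisfies $R\subseteq R^{\circ\circ}$, whence
$R^{\circ\circ\circ}=R^\circ$. So the \emph{bipolar} sets, those with
$R=R^{\circ\circ}$, are exactly the polars.

\begin{definition}[\cite{LZ}]
An object of $\QQ$ is an operator space $X$ with a bipolar set
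$R\subseteq\Ball(X)$. A morphism $(X,R)\to(Y,U)$ is a c.c.\ map $f\colon X\to Y$
with $f[R]\subseteq U$.
\end{definition}

Write $R\otimes U=\{r\otimes u: r\in R,\ u\in U\}$ and
$R^\circ+U^\circ=\{[f,g]: f\in R^\circ,\ g\in U^\circ\}$. The next theorem has a
short direct proof, given in Appendix \ref{app:mall}.

\begin{theorem}
\label{thm:mall}
$\QQ$ is a $*$-autonomous category with finite products and coproducts. Negation
is $(X,R)^*=(X^*,R^\circ)$, and the binary connectives and their units are
\begin{align*}
(X,R)\ptimes(Y,U)&=(X\ptimes Y,\ (R\otimes U)^{\circ\circ}), &&(\C,\{1\}),\\
(X,R)\itimes(Y,U)&=(X\itimes Y,\ (R^\circ\otimes U^\circ)^\circ), &&(\C,\{1\}),\\
(X,R)\oplus_\infty(Y,U)&=(X\oplus_\infty Y,\ R\times U), &&(0,\{0\}),\\
(X,R)\oplus_1(Y,U)&=(X\oplus_1Y,\ (R^\circ+U^\circ)^\circ), &&(0,\varnothing).
\end{align*}
All structure maps are those of $\FdOS$.
\end{theorem}

Both embeddings rest on the following lemma.

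\begin{lemma}
\label{lem:states}
For vN-algebras $A$ and $B$,
\[
\{1_A\}^\circ=\St(A),\qquad \St(A)^\circ=\{1_A\},\qquad
(\St(A)\otimes\St(B))^\circ=\{1_A\otimes1_B\},
\]
where the last polar is taken in $A\itimes B$.
\end{lemma}
\begin{proof}
The first equality is (C2). Also by (C2), the states separate the points of $A$,
so they span $A^*$. Hence the product states span $A^*\otimes B^*$. There is at
most one point at which all members of a spanning set of functionals equal $1$.
The elements $1_A$ and $1_A\otimes1_B$ are such points, and they lie in the
respective unit balls. \qed
\end{proof}

\begin{theorem}
\label{thm:H}
The assignments $\mathsf H(A)=(A,\{1_A\})$ and $\mathsf H(\varphi)=\varphi$
define a fully faithful functor $\HH\to\QQ$. It strictly preserves the monoidal
structure $\itimes$ and finite products.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:states}, $\{1_A\}$ is a polar, so $\mathsf H(A)$ is an object.
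The morphisms $\mathsf H(A)\to\mathsf H(B)$ are the unital c.c.\ maps, which are
the CPU maps by Lemma~\ref{lem:cpu}. Next,
\[
(\{1_A\}^\circ\otimes\{1_B\}^\circ)^\circ=\{1_A\otimes1_B\},\qquad
\{1_A\}\times\{1_B\}=\{(1_A,1_B)\},
\]
the first by Lemma \ref{lem:states}. So $\mathsf H$ preserves $\itimes$ and
$\oplus_\infty$ on objects. Also $\mathsf H(\C)=(\C,\{1\})$ and
$\mathsf H(0)=(0,\{0\})$. On both sides, the action on morphisms and the
structure maps are those of $\FdOS$. \qed
\end{proof}

\begin{theorem}
\label{thm:S}
The assignments $\mathsf S(C)=(C,P_C)$ and $\mathsf S(\varphi)=\varphi$ define a
fully faithful functor $\SSS\to\QQ$. It strictly preserves the monoidal
structure $\ptimes$ and finite coproducts. Furthermore,
$\mathsf S(C)^*=\mathsf H(C^*)$ and $\mathsf H(A)^*=\mathsf S(A^*)$.
\end{theorem}
\begin{proof}
The algebra $C^*$ has unit $\varepsilon_C$ and state space $P_C$
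(Theorem \ref{thm:duality}). Lemma \ref{lem:states} therefore gives
$P_C=\{\varepsilon_C\}^\circ$ and $P_C^\circ=\{\varepsilon_C\}$. This shows that
$\mathsf S(C)$ is an object and proves the two duality equations. A linear map
$\varphi$ is a morphism $\mathsf S(C)\to\mathsf S(D)$ iff $\varphi^*$ is a
morphism $\mathsf H(D^*)\to\mathsf H(C^*)$. By Theorem \ref{thm:H} this holds iff
$\varphi^*$ is CPU, and by Theorem \ref{thm:duality} iff $\varphi$ is CPTP.
Using Lemma \ref{lem:states} once more,
\begin{align*}
(P_C\otimes P_D)^{\circ\circ}
  &=\{\varepsilon_C\otimes\varepsilon_D\}^\circ=P_{C\ptimes D},\\
(P_C^\circ+P_D^\circ)^\circ
  &=\{[\varepsilon_C,\varepsilon_D]\}^\circ=P_{C\oplus_1D}.
\end{align*}
Finally $P_\C=\{1\}$ and $P_0=\varnothing$, and the action on morphisms and the
structure maps are again those of $\FdOS$. \qed
\end{proof}

\paragraph{Pure Quantum Computation.}
The same argument supplies the objects used in \cite{LZ} to type the quantum
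switch. Let $u\in A$ be unitary. The functionals $a\mapsto\omega(u^\dagger a)$,
for $\omega\in\St(A)$, are contractive, span $A^*$ and equal $1$ at $u$. Their
polar is thus $\{u\}$, so $(A,\{u\})$ is an object of $\QQ$. If $v\in B$ is also
unitary, the products of such functionals span $(A\otimes B)^*$. They are
contractive for every norm between those of $A\itimes B$ and $A\ptimes B$, and
$u\otimes v$ lies in the unit ball of every such norm. So $\{u\otimes v\}$ is
bipolar in each of $A\itimes B$, $A\htimes B$ and $A\ptimes B$.

\section{Discussion and Future Work}

The model, the definitions and the main theorem are due to Li and Zamdzhiev
\cite{LZ}. Our contribution is the shorter proof, and its ingredients have
precedents. The fact behind Lemma \ref{lem:states} is classical: Bohnenblust and
Karlin \cite{BK} showed that the unit of a Banach algebra is a vertex of the unit
ball. Akemann and Weaver \cite{AW} characterised the unitaries of a C*-algebra by
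the spanning property used above. The closest semantic precedent is the axiom of
``enough causal states'' of Kissinger and Uijlen \cite{KU}, strengthened to a
basis of states by Simmons and Kissinger \cite{SK}. Those models start from
completely positive maps, whereas $\QQ$ starts from complete contractions.
Appendix \ref{app:mall} is the usual orthogonality argument of Hyland and Schalk
\cite{HS}, carried out for this one category.

Coalgebras on preduals of von Neumann algebras go back to Effros and Ruan
\cite{ER-hopf}. Proposition \ref{prop:recognise} can also be deduced from the
Blecher-Ruan-Sinclair theorem \cite{BRS}. We avoid that theorem by using
hermitian elements and the Lie product formula, a technique from the theory of
numerical ranges \cite{BD}.

The paper \cite{LZ} also shows that $\FdOS$ is a BV-category, a structure
developed further in \cite{ASZ,hefford}. We do not reprove this, and the main
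theorem turns out not to need it. Our argument does depend on the polar being
defined by linear equations. It would be interesting to find a substitute for
Lemma \ref{lem:states} in the trace-non-increasing setting proposed in
\cite{LZ}, where one expects inequalities instead.

\appendix

\section{Proofs for von Neumann (co)algebras}
\label{app:alg}

\subsection{Algebras}

\begin{proof}[of Lemma \ref{lem:cpu}]
Let $\varphi$ be unital. If $\varphi_n$ is contractive, then by (C2) the
functional $\omega\circ\varphi_n$ is a state for every state $\omega$, and so
$\varphi_n$ is positive. Conversely, $x\in M_n(A)$ has norm at most $1$ iff
$\left[\begin{smallmatrix}1&x\\x^\dagger&1\end{smallmatrix}\right]\ge0$. If
$\varphi_{2n}$ is positive, this condition passes from $x$ to $\varphi_n(x)$.
\qed
\end{proof}

\begin{proof}[of Proposition \ref{prop:recognise}]
Multiplication sends $x\odot y$ to the matrix product $xy$. So, by the definition
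of the Haagerup norm, it is c.c.\ iff $\|xy\|\le\|x\|\|y\|$ for all composable
matrices over $A$. Hence every vN-algebra satisfies (A1)--(A3).

Conversely, (A1) and (A3) make the norm of $A$ a C*-norm. Let $|\cdot|$ be the
resulting C*-norm on $M_n(A)$. The given norm $\|\cdot\|$ on $M_n(A)$ is
submultiplicative, so it dominates the spectral radius $\rho$. By (A2),
\[ |x|^2=\rho(x^\dagger x)\le\|x^\dagger x\|\le\|x\|^2 . \]

For the reverse inequality, let $L$ be the set of self-adjoint $h\in M_n(A)$ with
$\|e^{ith}\|\le1$ for all real $t$. It is a real vector space, by the Lie product
formula $e^{it(h+k)}=\lim_m(e^{ith/m}e^{itk/m})^m$. If $a\in A$ is self-adjoint
and $p=we_{11}w^\dagger$ with $w\in M_n$ unitary, then
\[ e^{it(p\otimes a)}=w\,\mathrm{diag}(e^{ita},1,\dots,1)\,w^\dagger , \]
so $p\otimes a\in L$ by \eqref{eq:ruan}. These elements span the self-adjoint
part of $M_n(A)$, which therefore equals $L$.

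Now let $x$ be invertible with $|x|\le1$. Polar decomposition and functional
calculus give $x=e^{ih}\cos k=\frac12e^{ih}(e^{ik}+e^{-ik})$ with $h,k$
self-adjoint; a unitary has a logarithm because its spectrum is finite. Hence
$\|x\|\le1$. The invertible elements are dense, so $\|\cdot\|\le|\cdot|$. \qed
\end{proof}

\subsection{Coalgebras and Duality}

\begin{proof}[of Proposition \ref{prop:dual}]
We match the axioms with those of Proposition \ref{prop:recognise} for $A=C^*$.

Coassociativity and the counit laws are the transposes of associativity and the
unit laws. Also $a^{\dagger\dagger}=a\circ j^2$, and
\[
(ab)^\dagger(c)=\overline{(a\otimes b)(\delta jc)},\qquad
(b^\dagger a^\dagger)(c)=\overline{(a\otimes b)((j\otimes j)\gamma\delta c)} .
\]
So (K0) holds iff $A$ is a unital $*$-algebra. Assume this from now on. By (O1)
and (O4), (K1) is equivalent to (A1).

For $a\in M_m(A)$ and $c\in M_n(C)$, let $\langle a,c\rangle$ be the scalar matrix
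with entry $a_{kl}(c_{rs})$ in row $(k,r)$ and column $(l,s)$. By (O1), the norm
of either argument is the supremum of $\|\langle a,c\rangle\|$ over the matrix
unit balls of the other. From \eqref{eq:transpose} we get
$\langle a^\dagger,c\rangle=\langle a,c^\dagger\rangle^\dagger$, so (K2) is
equivalent to (A2).

Finally, a functional $e$ is a complete quotient map iff $\|e\|=1$. Necessity is
clear. For sufficiency, choose $c$ with $e(c)=\|c\|=1$; then $e$ is c.c.\ and has
the c.c.\ section $\lambda\mapsto\lambda c$. By \eqref{eq:N}, (K3) is therefore
equivalent to (A3). \qed
\end{proof}

\begin{proof}[of Corollary \ref{cor:constructions}]
The duals are the stated operator spaces, by (O1)--(O3). For $C\ptimes D$ and
$C\oplus_1D$, the operations \eqref{eq:transpose} are the factorwise ones. For
$T_n$ they are those of $M_n$, because
\[
(a\otimes b)(\delta e_{rs})=\sum_k a_{sk}b_{kr}=\tr(e_{rs}ab),\qquad
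\overline{\tr(t^\dagger a)}=\tr(ta^\dagger),
\]
and $\tr$ corresponds to the identity matrix. Now apply (C1) and
Proposition \ref{prop:dual}. \qed
\end{proof}

\begin{proof}[of Theorem \ref{thm:duality}]
By Proposition \ref{prop:dual}, taking duals passes between vN-coalgebras and
vN-algebras, and the two directions are inverse under $X^{**}=X$.

Let $\varphi\colon C\to D$ be linear. It commutes with $\varepsilon$, $\delta$ or
$j$ iff $\varphi^*$ preserves the unit, the product or the involution,
respectively. Unital $*$-homomorphisms are CPU, hence c.c., so
$\Coalg\simeq\Alg^{\mathrm{op}}$.

By \eqref{eq:N}, the positive functionals on $C$ are the positive elements of
$C^*$. Thus $\varphi$ is positive iff $\varphi^*$ is. Apply this to
$T_n\ptimes\varphi$, whose transpose is $M_n\itimes\varphi^*$ by
Corollary \ref{cor:constructions}. It shows that $\varphi$ is CPTP iff
$\varphi^*$ is CPU, so $\SSS\simeq\HH^{\mathrm{op}}$. Applying it instead to
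$\lambda\mapsto\lambda p$, whose transpose is evaluation at $p$, gives
$P_C=\St(C^*)$.

Unital c.c.\ maps and unital $*$-homomorphisms are each closed under tensor
products and pairing. The projections, the maps to $0$ and the structure maps of
$\itimes$ are unital $*$-homomorphisms. So $\HH$ and $\Alg$ inherit $\itimes$ and
finite products. By Corollary \ref{cor:constructions}, transposition carries
these to $\ptimes$ and finite coproducts, through the canonical linear
isomorphisms. These are natural and coherent because they are so for vector
spaces. \qed
\end{proof}

\section{The MALL structure of $\QQ$}
\label{app:mall}

\begin{proof}[of Theorem \ref{thm:mall}]
Let $f\colon X\to Y$ be c.c., let $G\subseteq\Ball(X)$ be any set, and let
$U\subseteq\Ball(Y)$ be bipolar. Then
\begin{equation}
\label{eq:generators}
f[G]\subseteq U\iff f^*[U^\circ]\subseteq G^\circ\iff
f[G^{\circ\circ}]\subseteq U .
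\end{equation}
Indeed, the first two conditions both say that $t(f(g))=1$ for all $g\in G$ and
$t\in U^\circ$, and the second is unchanged when $G$ is replaced by
$G^{\circ\circ}$. In particular, $(\cdot)^*$ is an involutive duality on $\QQ$.

\emph{Tensor.} By \eqref{eq:generators}, a c.c.\ map $f\colon X\ptimes Y\to Z$ is
a morphism $(X,R)\ptimes(Y,U)\to(Z,V)$ iff
\begin{equation}
\label{eq:bilinear}
f(r\otimes u)\in V\quad\text{for all }r\in R,\ u\in U .
\end{equation}
Hence tensor products of morphisms, the symmetry and the unitors are morphisms.
The inverse unitors are morphisms directly from the definition.

\emph{Internal hom.} Let $(Y,U)\multimap(Z,V)$ be $\CB(Y,Z)$ with the set of all
morphisms $(Y,U)\to(Z,V)$. This set is the polar of the contractive functionals
$g\mapsto t(g(u))$, for $u\in U$ and $t\in V^\circ$, so we have an object.
Condition \eqref{eq:bilinear} says that the curried form of $f$ maps $R$ into this
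set. Thus the currying bijection of (O2) restricts to $\QQ$.

\emph{Associativity.} Consider a c.c.\ map out of a triple tensor, with either
bracketing. Curry off the unbracketed factor, using the symmetry if needed, and
apply \eqref{eq:bilinear}. This shows that the map is a morphism iff it sends
every elementary tensor of three distinguished elements into the distinguished
set of its target. The associator and its inverse both have this property.
Naturality and coherence are equations between linear maps and hold in $\FdOS$.
So $\QQ$ is symmetric monoidal closed.

\emph{Negation.} We have $(X,R)\multimap(\C,\{1\})=(X^*,R^\circ)$. The canonical
map to the double dual is an isomorphism because $R=R^{\circ\circ}$. Hence $\QQ$
is $*$-autonomous, and dualising $\ptimes$ gives the formula for $\itimes$.

\emph{Additives.} The set $R\times U$ is the polar of the functionals $f\pi_1$
and $g\pi_2$, for $f\in R^\circ$ and $g\in U^\circ$. A map into
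$(X\oplus_\infty Y,R\times U)$ is a morphism iff both its components are, so this
object is the product. The object $(0,\{0\})$, where $\{0\}=\varnothing^\circ$,
is terminal. Dualising gives the stated coproducts and initial object. \qed
\end{proof}

\end{document}
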